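\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fill}{\textsc{Fill}}

\title{On Lagrangian Relaxation with a Target Profit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulik, Shachnai and Tamir showed that an $r$-approximation algorithm for the
Lagrangian relaxation of a subset selection problem with a linear constraint
leads to the ratio $\frac{r}{r+1}-\eps$ for the problem itself. Their proof
balances two solutions, found at nearly equal multipliers, and enumerates
pairs of elements. We give a simpler proof, in which the multiplier is read
off from a target profit and one solution is passed through a threshold rule.

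Under the same assumptions, the argument gives the ratio $\frac{r}{r+1}$ with
no $\eps$, enumerates only single elements, and covers submodular objectives.
We also give short proofs of their theorem for arbitrary objective functions
and of the tightness of the ratio.
\end{abstract}

\section{Introduction}

A common way to handle a budget in an optimization problem is to replace it by
a price. Let $U$ be a finite set, $f:U\to\mathbb{N}$ a profit,
$w:U\to\mathbb{R}_{\ge0}$ a weight, and $L\ge1$ an integer budget. The
budgeted problem, and its Lagrangian relaxation at price $\lambda\ge0$, are
\[
\Pi:~\max\{f(s): s\in U,\ w(s)\le L\},
\qquad
\Pi(\lambda):~\max_{s\in U}\ f(s)-\lambda w(s).
\]
Kulik, Shachnai and Tamir \cite{KST15}, extending \cite{KS08}, determined how
well $\Pi$ can be approximated from approximate solutions of $\Pi(\lambda)$ for
a broad class of problems. They locate the price at which the returned solution
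crosses the budget, and compare the two solutions on either side of it. We show
that this crossing point is not needed. To beat a profit of $t$, it is enough
to choose the price at which the available budget costs $t$.

\subsection{Subset Selection Problems}

In a subset selection problem the solutions form a family of sets closed under
taking subsets, and each element has a profit and a weight. Examples are the
independent sets of a graph, collections of non-conflicting jobs, and partial
assignments of items to bins. In each example the relaxation is the familiar
unbudgeted problem, with reduced profits. Formal definitions are in
Section~\ref{sec:subset}.

\subsection{Main Results}

The main result of \cite{KST15} turns an $r$-approximation algorithm for the
relaxation into an $(\frac{r}{r+1}-\eps)$-approximation for a subset selection
problem with a linear constraint. The given algorithm is assumed to work also
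on the residual problems left after fixing at most two elements. It is called
$O(n^2\log(Lp_{\max}/\eps))$ times, where $n$ is the number of elements and
$p_{\max}$ is the largest profit of an element.

We prove (in Theorem~\ref{thm:main}) the ratio $\frac{r}{r+1}$, fixing one
element and making $O(n\log(np_{\max}))$ calls. For linear profits the idea is
as follows. Let $\mO$ be the optimum and $t$ a target. Guess the most
profitable element $x$ of an optimal solution, and price the remaining budget
at $t$. Solve the relaxation over elements no more profitable than $x$, and add
to $x$ those returned elements that are worth more than their price. If they
all fit, the profit is at least $r(\mO-t)$. If one does not fit, then $x$ pays
for it, and the profit exceeds $t$. The two bounds meet at
$t=\frac{r}{r+1}\mO$.

The full proof consists of a binary search (Lemma~\ref{lem:search}), a
threshold rule (Lemma~\ref{lem:fill}) and the argument in
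Section~\ref{sec:guess}. It dispenses with the following parts of the proof in
\cite{KST15}: the pair of nearly equal multipliers, the theorem comparing their
solutions, the greedy ordering by density with its averaging lemma, the second
guessed element, and all error terms.

The same two lemmas give the bounds of \cite{KST15} that use no residual
problems, again without $\eps$: the ratio $\frac{r}{r+1}$ for unit weights
(Section~\ref{sec:unit}) and $\frac{r}{2r+1}$ for arbitrary weights
(Section~\ref{sec:arbitrary}). One example shows that both are tight in the
sense of \cite{KST15} (Section~\ref{sec:example}). Although we do not use it,
we also prove the comparison theorem of \cite{KST15} for arbitrary objective
functions, in a few lines and for a wider range of its parameter
(Theorem~\ref{thm:general}).

\subsection{Related Work}

The method of two nearby multipliers is best known from the work of Jain and
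Vazirani on $k$-median \cite{JV01}. We know of no proof of the
$\frac{r}{r+1}-\eps$ bound for general $r$ other than that of
\cite{KS08,KST15}, and our residual problem is taken from there. Doron-Arad and
Shachnai \cite{DS23} used the bound as a black box to get the ratio $1/2$ for
budgeted independent set in perfect graphs. They showed that this is optimal
under the Small Set Expansion Hypothesis. For recent work on matroids with a
linear constraint see \cite{DSS26}, and for budgets defined by norms see
\cite{AIS26}.

Each of our ingredients has appeared elsewhere. Prices proportional to a guess
of the optimum were used with exact demand queries, which correspond to $r=1$,
by Dobzinski et al.\ \cite{DPS11} and Bei et al.\ \cite{BCGL11}. The latter
obtain $1/4-\eps$ for subadditive functions under a budget. In the same model,
Badanidiyuru et al.\ \cite{BDO11} obtain $1/2-\eps$, using a linear program and
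an enumeration whose depth grows with $1/\eps$.

The threshold rule and its two-case analysis are standard in submodular
maximization \cite{BV14,BMKK14}. Paying for an overflowing element with a
guessed one goes back to Sahni's algorithm for knapsack \cite{S75}. That one
extra element suffices for the ratio $1/2$ in submodular knapsack is shown in
\cite{AYZ19,FNS23}. Our contribution is to apply the threshold rule to the
output of an approximate Lagrangian algorithm, with the threshold equal to the
multiplier. No result from these papers is used in
Sections~\ref{sec:technique} and~\ref{sec:subset}.

\section{Lagrangian Relaxation Technique}
\label{sec:technique}

Fix $r\in(0,1]$, and let $\mO$ be the optimal value of $\Pi$. As in
\cite{KST15}, we assume $\mO\ge1$. An optimal solution of $\Pi$ has value at
least $\mO-\lambda L$ in $\Pi(\lambda)$. Hence every $r$-approximate solution
$s$ for $\Pi(\lambda)$ satisfies
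\begin{equation}
\label{eq:basic}
f(s)-\lambda w(s)\ \ge\ r(\mO-\lambda L).
\end{equation}
The next statement is \cite[Theorem 2.1]{KST15}, where it is proved for
$\alpha\in[1-r,1]$, also starting from \eqref{eq:basic}.

\begin{theorem}
\label{thm:general}
Let $\eps>0$ and $0\le\lambda_2\le\lambda_1\le\lambda_2+\eps/L$. Let $s_1,s_2$
be $r$-approximate solutions for $\Pi(\lambda_1),\Pi(\lambda_2)$ with
$w(s_1)\le L\le w(s_2)$. Then, for every $\alpha\in[0,1]$,
\[
f(s_1)\ge\alpha r\,\mO
\qquad\text{or}\qquad
f(s_2)>(1-\alpha-\eps)\,\mO\,\frac{w(s_2)}{L}.
\]
\end{theorem}

\begin{proof}
If $\lambda_1L\le(1-\alpha)\mO$, the first bound is immediate from
\eqref{eq:basic}. Otherwise $\lambda_2\ge\mu:=(1-\alpha-\eps)\mO/L$, as
$\mO\ge1$. Using \eqref{eq:basic}, $w(s_2)\ge rL$ and $\mu L<\mO$ in turn,
\[
f(s_2)\ \ge\ r\mO+\lambda_2\bigl(w(s_2)-rL\bigr)
\ \ge\ r\mO+\mu\bigl(w(s_2)-rL\bigr)\ >\ \mu\,w(s_2). \qedhere
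\]
\end{proof}

At the price $\lambda=(1-\alpha)\mO/L$, inequality \eqref{eq:basic} reads
$f(s)\ge\alpha r\mO+(1-\alpha)\mO\,w(s)/L$. Thus one solution achieves the
\emph{sum} of the two bounds in the theorem. This suggests setting the price
from a target profit.

\subsection{Finding the Target}

Since $\mO$ is unknown, we search for the target.

\begin{lemma}
\label{lem:search}
Let $\tau$ be an unknown number. Suppose that a procedure, given an integer
$t\ge0$, returns a feasible solution, whose profit exceeds $t$ whenever
$t<\tau$. Given a feasible solution of profit $v$ and an integer $M\ge0$ with
$\tau\le v+M$, we can find a feasible solution of profit at least $\tau$ in
$\lceil\log_2(M+1)\rceil$ runs of the procedure.
\end{lemma}

\begin{proof}
Maintain integers $\ell\le u$ such that $u\ge\tau$ and we hold a solution of
profit at least $\ell$. Initially $\ell=v$ and $u=v+M$. While $\ell<u$, run the
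procedure with $t=\lfloor(\ell+u)/2\rfloor$. If the profit exceeds $t$, it is
at least $t+1$, so keep the solution and set $\ell=t+1$. If not, then
$t\ge\tau$, so set $u=t$. Each run halves the range, and at the end
$\ell=u\ge\tau$.
\end{proof}

\section{Approximation Algorithms for Subset Selection Problems}
\label{sec:subset}

From now on $U$ is a set of $n$ elements with weights $w_s\ge0$, and
$w(S)=\sum_{s\in S}w_s$. We write $S+s$, $S-s$ and $f(s)$ for $S\cup\{s\}$,
$S\setminus\{s\}$ and $f(\{s\})$. Let $X\subseteq2^U$ be closed under taking
subsets, and let $f:X\to\mathbb{N}$ be non-decreasing, with $f(\emptyset)=0$.
The function $f$ may be linear or, more generally, \emph{submodular}: the gain
$f(R+s)-f(R)$ does not increase as $R$ grows, for $s\notin R$ and $R+s\in X$.
A set $S$ is \emph{feasible} if $S\in X$ and $w(S)\le L$. The \emph{subset
selection problem with a linear constraint} and its relaxation are
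\[
\Gamma:~\max\{f(S): S\text{ feasible}\},
\qquad
\Gamma(\lambda):~\max_{S\in X}\ f(S)-\lambda w(S).
\]
With $p_{\max}=\max_{\{s\}\in X}f(s)$, the optimum satisfies
$\mO\le np_{\max}$. We always start Lemma~\ref{lem:search} from the empty set,
unless stated otherwise.

All three algorithms below use one rule. Its input is a price $\lambda\ge0$, a
feasible set $T$, and a set $S$ disjoint from $T$ with $T\cup S\in X$.

\begin{quote}
$\Fill(T,S,\lambda)$: Start with $R=T$. Call $s\in S\setminus R$
\emph{profitable} if $f(R+s)-f(R)>\lambda w_s$. While some profitable $s$
satisfies $w(R+s)\le L$, add it to $R$. Return $R$.
\end{quote}

\begin{lemma}
\label{lem:fill}
The set $R=\Fill(T,S,\lambda)$ is feasible, and
\begin{equation}
\label{eq:paid}
f(R)\ \ge\ f(T)+\lambda w(R\setminus T),
\end{equation}
with strict inequality if $R\ne T$. Moreover, one of the following holds:
\begin{enumerate}
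\item[(a)] $f(R)\ge f(T\cup S)-\lambda w(S)$;
\item[(b)] some $y\in S\setminus R$ has $w(R+y)>L$ and $f(y)>\lambda w_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $R$ stays within $T\cup S$ and within the budget, and each added
element $s$ gains more than $\lambda w_s$. This proves the first sentence. If
no profitable element remains at the end, submodularity gives
$f(T\cup S)\le f(R)+\lambda w(S\setminus R)$, which implies (a). If a
profitable $y$ remains, it does not fit, and
$f(y)\ge f(R+y)-f(R)>\lambda w_y$, which is (b).
\end{proof}

\subsection{Unit Weights}
\label{sec:unit}

Let $\cA(\lambda)$ be the output of an $r$-approximation algorithm $\cA$ for
$\Gamma(\lambda)$.

\begin{theorem}
\label{thm:unit}
If all weights are $1$, an $\frac{r}{r+1}$-approximation for $\Gamma$ can be
found with $\lceil\log_2(Lp_{\max}+1)\rceil$ calls to $\cA$.
\end{theorem}

\begin{proof}
Given $t$, let $\lambda=t/L$ and return
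$R=\Fill(\emptyset,\cA(\lambda),\lambda)$. Suppose $t<\frac{r}{r+1}\mO$. In
case (a), \eqref{eq:basic} gives $f(R)\ge r(\mO-t)>t$. In case (b), $|R|=L$, so
$f(R)>\lambda L=t$ by \eqref{eq:paid}. Apply Lemma~\ref{lem:search} with
$M=Lp_{\max}\ge\mO$.
\end{proof}

\subsection{Arbitrary Weights}
\label{sec:arbitrary}

With general weights, the element $y$ of case (b) may leave much of the budget
unused. One remedy is to double the price and treat $\{y\}$ as a candidate. As
in \cite{KST15}, we assume in this subsection that elements heavier than $L$
have been removed.

\begin{theorem}
\label{thm:arbitrary}
An $\frac{r}{2r+1}$-approximation for $\Gamma$ can be found with
$\lceil\log_2(np_{\max}+1)\rceil$ calls to $\cA$.\footnote{In \cite{KST15} one
is also given $\lambda_{\max}$ with $w(\cA(\lambda_{\max}))\le L$. By
\eqref{eq:basic}, the profit $v$ of that solution satisfies
$r\mO\le v+\lambda_{\max}L$. Starting Lemma~\ref{lem:search} from it with
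$M=\lceil\lambda_{\max}L\rceil$ gives $O(\log(\lambda_{\max}L+2))$ calls,
independently of $n$.}
\end{theorem}

\begin{proof}
Given $t$, let $\lambda=2t/L$ and $S=\cA(\lambda)$. Return the best of
$R=\Fill(\emptyset,S,\lambda)$ and the singletons in $S$. Suppose
$t<\frac{r}{2r+1}\mO$. In case (a), \eqref{eq:basic} gives
$f(R)\ge r(\mO-2t)>t$. In case (b), \eqref{eq:paid} gives
$f(R)+f(y)>\lambda w(R+y)\ge2t$, so $R$ or $\{y\}$ has profit above $t$. Apply
Lemma~\ref{lem:search} with $M=np_{\max}$.
\end{proof}

\subsection{Improving the Bound via a Single Guess}
\label{sec:guess}

A better remedy is to start from an element worth at least as much as $y$. For
a feasible singleton $\{x\}$, define the relaxed \emph{residual problem}
\begin{gather*}
\Gamma_x(\lambda):~\max_{S\in X_x}\ f(S+x)-f(x)-\lambda w(S),\\
X_x=\{S\subseteq U-x:\ S+x\in X,\ f(s)\le f(x)\text{ for all }s\in S\}.
\end{gather*}
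For linear $f$, this is exactly the problem $\Gamma_T(\lambda)$ of
\cite[Section 3.3]{KST15} with $T=\{x\}$. There, an $r$-approximation is
assumed for all $|T|\le2$. We assume one only for $|T|=1$, and denote its
output by $\cA_x(\lambda)$.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\begin{alg}[Beating a target $t$]
\label{alg:main}
\upshape\mbox{}
\begin{enumerate}
\item For each feasible singleton $\{x\}$:
 \begin{enumerate}
 \item[(i)] Let $\lambda=t/(L-w_x)$. If $w_x=L$, divide $t$ by the smallest
 positive weight instead.
 \item[(ii)] Compute $S=\cA_x(\lambda)$ and $R=\Fill(\{x\},S,\lambda)$.
 \end{enumerate}
\item Return the most profitable of these sets $R$.
\end{enumerate}
\end{alg}
\end{minipage}}
\end{center}

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a subset selection problem with a linear constraint, and let
$\cA$ be an $r$-approximation algorithm for the problems $\Gamma_x(\lambda)$.
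Then an $\frac{r}{r+1}$-approximation for $\Gamma$ can be found with at most
$n\lceil\log_2(np_{\max}+1)\rceil$ calls to $\cA$.
\end{theorem}

\begin{proof}
Let $0\le t<\frac{r}{r+1}\mO$, so that $r(\mO-t)>t$. By
Lemma~\ref{lem:search} with $M=np_{\max}$, it suffices to show that
Algorithm~\ref{alg:main} returns a profit above $t$.

Let $S^*$ be an optimal solution, and consider the iteration in which $x$ is an
element of $S^*$ with the largest $f(x)$. By the choice of $\lambda$, every set
of weight at most $L-w_x$ has price $\lambda w(\cdot)$ at most $t$, and every
heavier set has price at least $t$. We go through the two cases of
Lemma~\ref{lem:fill}.

\emph{Case (a).} The set $S^*-x$ belongs to $X_x$ and has price at most $t$, so
its value in $\Gamma_x(\lambda)$ is at least $\mO-f(x)-t$. Therefore
\[
f(R)\ \ge\ f(S+x)-\lambda w(S)\ \ge\ f(x)+r\bigl(\mO-f(x)-t\bigr)
\ \ge\ r(\mO-t)\ >\ t .
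\]

\emph{Case (b).} Since $y\in S\in X_x$, we have $f(x)\ge f(y)>\lambda w_y$. The
set $R+y-x$ is heavier than $L-w_x$. Hence, by \eqref{eq:paid},
\[
f(R)\ \ge\ f(x)+\lambda w(R-x)\ >\ \lambda w(R+y-x)\ \ge\ t . \qedhere
\]
\end{proof}

Outside the calls to $\cA$, the algorithm only lists the feasible singletons,
evaluates $f$, and does arithmetic. For rational weights, every multiplier has
polynomial size. Thus the reduction runs in polynomial time.

\subsection{Tightness: Example}
\label{sec:example}

The ratio $\frac{r}{r+1}$ is shown in \cite{KST15} to be tight in the following
sense: no feasible set assembled from the outputs of $\cA$ on $\Gamma(\lambda)$
need do better. We adapt their three-part construction, adding a weight
parameter $h$.

Take integers $k\ge1/r$ and $1\le h\le k$. Put $L=k$,
$V=h\lfloor k/h\rfloor$ and $a=k+\lfloor V/r\rfloor$. The universe is the
disjoint union of three parts:
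\begin{itemize}
\item $A_1$, with $k$ elements of weight $1$ and profit $a$;
\item $A_2$, with one element of weight $1$ and profit $k(V+1)$;
\item $A_3$, with $ka$ elements of weight $h$ and profit $h(k+1)$.
\end{itemize}
Profits are linear, and $X$ consists of the sets contained in a single part.
The optimum of $\Gamma(\lambda)$ is attained at one of $\emptyset,A_1,A_2,A_3$.

Let $\cA(\lambda)$ be the best of $\emptyset,A_2,A_3$. To see that $\cA$ is an
$r$-approximation, compare with the value $k(a-\lambda)$ of $A_1$. For
$\lambda\le k$, the value of $A_3$ is at least $ka$. For $\lambda>k$, since
$rk\ge1$,
\[
rk(a-\lambda)\ \le\ kV-rk(\lambda-k)\ \le\ k(V+1)-\lambda ,
\]
and the right-hand side is the value of $A_2$.

A feasible subset of $A_2\cup A_3$ has profit at most
$\max\{k(V+1),V(k+1)\}=k(V+1)$, whereas $\mO\ge ka$. So every solution
assembled from the outputs of $\cA$ has ratio at most $(V+1)/a$. Now let
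$k\to\infty$. For $h=1$, all weights are $1$, $V=k$, and this bound tends to
$\frac{r}{r+1}$. For $h=\lfloor k/2\rfloor+1$, we have $V=h$, and the bound
tends to $\frac{r}{2r+1}$. The second case explains why the residual problems
are needed for general weights, both here and in \cite{KST15}.

\section{Applications to Budgeted Subset Selection}

The hypothesis of Theorem~\ref{thm:main} is easy to check. Take a class of
graphs, closed under vertex deletion, on which maximum weight independent set
has a polynomial time $r$-approximation. To solve $\Gamma_x(\lambda)$, delete
$x$, its neighbors, and every vertex $s$ with $f(s)>f(x)$ or
$f(s)\le\lambda w_s$. Then run the given algorithm with profits
$f(s)-\lambda w_s$. Hence budgeted independent set on this class has a
polynomial time $\frac{r}{r+1}$-approximation.

For perfect graphs $r=1$ \cite{GLS88}, and we recover the ratio $1/2$ of
\cite{DS23}. For scheduling disjoint intervals, at most one per activity,
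$r=1/2$ \cite{BBFNS01}. This gives the ratio $1/3$ for budgeted real-time
scheduling, in place of $1/3-\eps$ in \cite{KST15}.

\end{document}
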